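\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{\bf Ample vector bundles and \'etale covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H60; Secondary 14H30}
\keywords{Ample vector bundles, \'etale covers, Frobenius direct images, Segre invariant}
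\maketitle

\section*{\textbf{Introduction}}

This paper is about the sections that an ample vector bundle on a complex curve acquires on finite \'etale covers. We show that their existence depends on which primes divide the order of the monodromy group. As a result we answer the question of \'etale global generation negatively, on every curve, for covers whose monodromy has order prime to any given $p$. We also answer it positively for bundles of rank two in genus two.

Let $X$ be a smooth projective complex curve, of genus $g\geq 2$. By a \emph{cover} we mean a finite \'etale map $f:Y\rightarrow X$ with $Y$ connected, and we write $G_{f}$ for the Galois group of its Galois closure. We call $f$ \emph{prime to $p$} if $p$ does not divide $|G_{f}|$, and an \emph{$\ell$-cover} if $G_{f}$ is an $\ell$-group. An ample bundle on $X$ always becomes globally generated after a finite pull-back if ramification is allowed \cite{BP}. The \'etale version is, to the best of our knowledge, a question of D.~Litt.

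\begin{question}
Given an ample vector bundle $E$ on $X$, is there a cover $f$ such that $f^{*}E$ is globally generated?
\end{question}

\noindent
Riemann--Roch is of no help for small slopes, since $\chi(f^{*}E)=\deg f\cdot\chi(E)$. The case $E=\OO_{X}(x)$ is already close to Prill's problem, which Landesman and Litt solved by a construction in genus two \cite{LL}; see \cite{Litt} \S6.3 for the surrounding conjectures.

Our main result is an obstruction that holds for infinitely many covers at once.

\begin{introtheorem}
Let $p$ be a prime, let $r\geq 2$, and let $q$ be the least power of $p$ with $q\geq r$. If $E$ is a very general bundle on $X$ of rank $r$ and degree
$$d\leq \frac{r(r-1)(g-1)}{q},$$
then $H^{0}(f^{*}E)=0$ for every cover $f$ which is prime to $p$.
\end{introtheorem}

\noindent
For $d>0$ these bundles are stable and ample. There is no hypothesis on $X$, and in particular it may have bad reduction at $p$. Letting $p$ vary, we get a restriction on arbitrary covers.

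\begin{introcorollary}
Let $E$ be a very general bundle of rank $r\geq 2$ and degree one. If $H^{0}(f^{*}E)\neq 0$ for a cover $f$, then $|G_{f}|$ is divisible by every prime $p\leq r(r-1)(g-1)$.
\end{introcorollary}

\noindent
When the rank is a power of $p$ the bound in the theorem is sharp, and the prime to $p$ question has a complete numerical answer.

\begin{introtheorem}
Let $r\geq 2$ be a power of $p$. Every semistable bundle of rank $r$ and degree $d$ on $X$ becomes globally generated on a prime to $p$ cover if and only if $d>(r-1)(g-1)$.
\end{introtheorem}

The inequality $d>(r-1)(g-1)$ is also the one suggested by counting parameters for line subbundles on covers. One might therefore expect it to be the right condition for all covers, with the prime $p$ an artifact of the proof. This is not so.

\begin{introtheorem}
Every ample bundle of rank two and degree $d>\frac{3}{4}(g-1)$ on $X$ becomes globally generated on a $2$-cover.
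\end{introtheorem}

\noindent
This settles the Question in its first higher rank case, which turns out to be the only one where groups of prime power order suffice.

\begin{introcorollary}
Let $r\geq 2$. Every ample bundle of rank $r$ on $X$ becomes globally generated on a cover whose monodromy group has prime power order if and only if $g=r=2$. In that case $2$-covers always suffice, while covers with $|G_{f}|$ odd do not.
\end{introcorollary}

The obstruction comes from characteristic $p$. If $F$ is the Frobenius map and $M$ is a non-torsion line bundle of degree zero, then $F_{*}M$ has positive degree and has no sections on any \'etale cover. We lift this sheaf from the stable reduction of $X$ to characteristic zero. Frobenius direct images were used to study \'etale covers by Raynaud \cite{Raynaud} \S4. Their stability is proved in \cite{LP}, and the idea of extracting subsheaves from them by Hirschowitz's bound appears in \cite{JP}. A different contrast between prime to $p$ covers and all covers, concerning stability in characteristic $p$, was found in \cite{Weissmann}.

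The positive results rest on theta functions. That multiplication maps on the Jacobian produce sections not predicted by Riemann--Roch is Raynaud's idea \cite{Raynaud} \S3. To get global generation we follow Popa \cite{Popa} (2.3), (5.2), combining such a pull-back with Pareschi's cohomological criterion. This handles bundles filtered by line bundles of positive degree. The additional ingredient in rank two is a line subbundle of unexpectedly large degree, found by a residue argument related to Mumford's \cite{Mumford}.

The paper is arranged as follows. Section 1 states the results that we quote. The obstruction is proved in \S2. In \S3 we prove the auxiliary global generation statements and deduce sharpness, and \S4 deals with rank two.

We do not settle the Question for unrestricted covers in general. For $r\geq 2$ and $(g,r)\neq(2,2)$ we do not know whether a very general bundle of degree one has a section on some cover. The first corollary says what such a cover would have to satisfy.

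\section{\textbf{Preliminaries and conventions}}

\emph{1.1. Covers.}
The monodromy group of a composition of two covers embeds in the wreath product of their monodromy groups. Hence a composition of $\ell$-covers is an $\ell$-cover, and a composition of prime to $p$ covers is prime to $p$. Any two $\ell$-covers are dominated by a third. Cyclic covers of all degrees exist.

We write $\mu_{\min}(E)$ for the least slope of a nonzero quotient bundle of $E$. The bundle $E$ is ample if and only if $\mu_{\min}(E)>0$ \cite{Hartshorne}. A cover of degree $N$ multiplies each of $\deg E$, $\mu_{\min}(E)$ and $g-1$ by $N$.

\medskip
\emph{1.2. Families and subsheaves.}
The stack of bundles of fixed rank and degree on $X$ is irreducible, and the stable bundles form a nonempty open substack. A property holds for a \emph{very general} bundle if it holds on a countable intersection of nonempty open substacks. Such an intersection always contains stable bundles. We will use Hirschowitz's bound in the following form; the case $r=n$ is trivial.

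\begin{theorem}(\cite{Hirschowitz}, see also \cite{CH})\label{hir}
Let $V$ be a bundle of rank $n$ and degree $e$ on $X$, and let $1\leq r\leq n$. If $d$ is an integer with
$$re-nd\geq r(n-r)(g-1),$$
then $V$ has a subsheaf of rank $r$ and degree $d$.
\end{theorem}

\emph{1.3. Global generation on abelian varieties.}
We need one criterion, due to Pareschi.

\begin{theorem}(\cite{Pareschi} (2.1))\label{par}
Let $F$ be a vector bundle on an abelian variety $J$ such that $H^{i}(F\otimes P)=0$ for all $i>0$ and all $P\in\Pic^{0}(J)$. Then $F\otimes L$ is globally generated for every ample line bundle $L$.
\end{theorem}

\emph{1.4. Reduction modulo $p$.}
Let $k$ be an algebraically closed field of characteristic $p$ with the cardinality of the continuum, and let $K_{0}$ be the fraction field of its ring of Witt vectors. An algebraic closure of $K_{0}$ is abstractly isomorphic to $\CC$, and we fix an isomorphism. Any finite collection of complex varieties, maps and sections is then defined over a finite extension $K$ of $K_{0}$. The ring of integers $R$ of $K$ is a complete discrete valuation ring with residue field $k$. We denote a uniformizer by $\pi$, and we enlarge $K$ when necessary without changing the notation.

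For $a\neq 0$ in the maximal ideal of $R$ put
$$A(a):=R[[u,v]]/(uv-a).$$
If $a=b^{n}$, we make $A(b)$ an $A(a)$-algebra by sending the two coordinates of $A(a)$ to the $n$-th powers of those of $A(b)$.

By \cite{DM} we may assume that $X$ has a stable model $\XX$ over $R$, with special fiber $X_{0}$. The completed local ring of $\XX$ at a node of $X_{0}$ is of the form $A(a)$. Prime to $p$ covers reduce to admissible covers, in the following sense.

\begin{theorem}(see \cite{Saidi}, \cite{Mochizuki} \S3)\label{adm}
Let $f:Y\rightarrow X$ be a Galois cover whose group has order prime to $p$. After enlarging $K$, the normalization $\YY$ of $\XX$ in $Y$ is a semistable model of $Y$, and $\YY\rightarrow\XX$ is \'etale away from the nodes of $X_{0}$. At a point over a node, the map of completed local rings is $A(a)\rightarrow A(c)$, where $a=c^{e}$ and $e$ is prime to $p$.
\end{theorem}

\noindent
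The coordinates on $A(a)$ may be fixed in advance. Indeed, up to order any two choices differ by units, and units have $e$-th roots.

\section{\textbf{Lifts of Frobenius direct images}}

Fix a prime $p$ and a power $q>1$ of $p$. In this section we construct a bundle on $X$ of rank $q$ and Euler characteristic $1-g$ which has no sections on prime to $p$ covers. We keep the notation of 1.4. The first lemma is needed only at the nodes of $X_{0}$.

\begin{lemma}\label{local}
(a) If $a=b^{n}$, then $A(b)$ is a finite $A(a)$-module of depth two, flat over $R$, and locally free of rank $n$ on the punctured spectrum of $A(a)$.
\newline
(b) Suppose that $a=b^{q}=c^{e}$ with $\gcd(q,e)=1$. Then there is $\gamma\in R$ with $\gamma^{e}=b$ and $\gamma^{q}=c$, and the natural map
$$A(b)\otimes_{A(a)}A(c)\longrightarrow A(\gamma)$$
is an isomorphism over the punctured spectrum of $A(c)$.
\end{lemma}

\begin{proof}
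(a) Let $s,t$ be the coordinates of $A(b)$. This ring is $R$-flat and Cohen--Macaulay of dimension two, and it is generated over $A(a)$ by the $s^{j}$ and $t^{j}$ with $0\leq j<n$. Grade it by $\ZZ/n$, with $\deg s=1$ and $\deg t=-1$. The part of degree zero is $A(a)$. Once $u=s^{n}$ is inverted, $s$ is a unit of degree one, so $1,s,\ldots,s^{n-1}$ is a basis. The same applies to $v$. Since $a\neq 0$, the loci $u\neq 0$ and $v\neq 0$ cover the punctured spectrum.

(b) Write $\alpha q+\beta e=1$ and put $\gamma=c^{\alpha}b^{\beta}$. Then $\gamma^{q}=c$ and $\gamma^{e}=b$, and in particular $\gamma\in R$. Let $z$ be the first coordinate of $A(\gamma)$. After inverting $u$, the two sides have the bases $s^{j}\otimes 1$ and $z^{j}$, $0\leq j<q$, over $A(c)[1/u]$. The map sends $s^{j}\otimes 1$ to $z^{ej}$. Now $z^{q}$ is a unit of $A(c)[1/u]$, and multiplication by $e$ permutes the residues modulo $q$. So a basis goes to a basis. The case of $v$ is symmetric.
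\end{proof}

Let $Z$ be the scheme with the same underlying space as $X_{0}$ and with structure sheaf $\OO_{X_{0}}^{1/q}$. As $k$ is perfect, $Z$ is a nodal curve of arithmetic genus $g$ over $k$. The natural map $\phi:Z\rightarrow X_{0}$ is an iterated Frobenius. It is finite, and flat of degree $q$ over the smooth locus.

The line bundles of degree zero on every component of $Z$ form a semiabelian variety of dimension $g$. Its torsion is countable and $k$ is not, so we can fix such a line bundle $M$ of infinite order. We also fix a trivialization of $M$ near each node.

Enlarge $K$ so that at each node the parameter $a$ has a $q$-th root $b$. The completed stalk of $\phi_{*}M$ at that node is then $A(b)/\pi A(b)$.

\begin{lemma}\label{lift}
There is an $R$-flat coherent sheaf $\VV$ on $\XX$, locally free of rank $q$ away from the nodes, with $\VV_{|X_{0}}\cong\phi_{*}M$. It can be chosen so that its completed stalk at each node is $A(b)$, compatibly with the identification above.
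\end{lemma}

\begin{proof}
Choose a finite set $S\subset X_{0}$ which contains the nodes and has affine complement $T$. For $x\in S$ define a module $B_{x}$ over $\widehat{\OO}_{\XX,x}$ lifting the completed stalk of $\phi_{*}M$: take $A(b)$ if $x$ is a node, and a free module of rank $q$ otherwise.

Put $\XX_{n}=\XX\otimes R/\pi^{n+1}$. Since $T$ is affine, the vector bundle $(\phi_{*}M)_{|T}$ lifts to a compatible system of vector bundles on the schemes $\XX_{n}\setminus S$. On the punctured spectrum of $\widehat{\OO}_{\XX_{n},x}$ we now have two vector bundles, one from this system and one from $B_{x}$. For $n=0$ they are identified by $\phi_{*}M$. These punctured spectra are affine, so the identification lifts successively to all $n$.

Formal gluing (\cite{Artin}, Theorem 2.6) turns these data into a compatible system of coherent sheaves on the $\XX_{n}$. By Grothendieck's existence theorem the system comes from a coherent sheaf $\VV$ on $\XX$. Flatness and local freeness can be checked on the completed stalks at closed points, where they follow from the construction and \ref{local}(a).
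\end{proof}

Let $V$ be the vector bundle on $X$ given by the generic fiber of $\VV$. By flatness $\chi(V)=\chi(M)=1-g$, that is,
\begin{equation}\label{degV}
\operatorname{rk}V=q,\qquad \deg V=(q-1)(g-1).
\end{equation}

\begin{proposition}\label{nosec}
$H^{0}(f^{*}V)=0$ for every prime to $p$ cover $f:Y\rightarrow X$.
\end{proposition}

\begin{proof}
We may assume that $f$ is Galois, with group $G$. Suppose that $\sigma$ is a nonzero section. Enlarge $K$ so that $\sigma$ and the action of $G$ are defined over $K$ and so that \ref{adm} applies. The base change of $\VV$ retains the properties in \ref{lift}.

Write $f:\YY\rightarrow\XX$ for the extended map and $Y_{0}$ for the special fiber of $\YY$, which is a connected nodal curve. Let $W=(Y_{0},\OO_{Y_{0}}^{1/q})$, with its natural maps $\psi:W\rightarrow Y_{0}$ and $h:W\rightarrow Z$. Frobenius commutes with \'etale base change, so the canonical map
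\begin{equation}\label{bc}
(f^{*}\VV)_{|Y_{0}}\cong f^{*}\phi_{*}M\longrightarrow\psi_{*}h^{*}M
\end{equation}
is an isomorphism away from the nodes.

The complement $\YY^{\circ}\subset\YY$ of the nodes is regular with reduced special fiber, and $f^{*}\VV$ is locally free on it. After multiplying $\sigma$ by a suitable power of $\pi$, we may therefore assume that it extends to $\YY^{\circ}$ and does not vanish identically on the special fiber. By (\ref{bc}) its reduction is a nonzero section $\sigma_{0}$ of $h^{*}M$ over the smooth locus of $W$.

We claim that $\sigma_{0}$ is regular at the nodes. Take a node of $Y_{0}$, with completed local ring $A(c)$ on $\YY$, where $c^{e}=a=b^{q}$ and $p\nmid e$. By \ref{local}(b), $\sigma$ defines a section of the module $A(\gamma)$ over the punctured spectrum of $A(c)$. This module has depth two, so the section is an element of $A(\gamma)$. Now $A(\gamma)/\pi A(\gamma)$ is the completed local ring of $W$, and modulo $\pi$ the map in \ref{local}(b) is the completion of (\ref{bc}). This proves the claim.

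Thus $h^{*}M$ has a nonzero global section $\sigma_{0}$. The curve $W$ is connected and reduced, and $h^{*}M$ has degree zero on each component, so $\sigma_{0}$ vanishes nowhere. The product of its translates under $G$ is an invariant nowhere vanishing section of $h^{*}M^{\otimes|G|}$. Since $|G|$ is invertible in $R$, we have $Y_{0}/G=X_{0}$, and hence $W/G=Z$. So this product descends to a trivialization of $M^{\otimes|G|}$, contrary to the choice of $M$.
\end{proof}

The first theorem of the introduction follows by passing to subsheaves.

\begin{theorem}\label{main}
Let $p$ be a prime, let $r\geq 2$, and let $q$ be the least power of $p$ with $q\geq r$. If $qd\leq r(r-1)(g-1)$, then a very general bundle $E$ of rank $r$ and degree $d$ on $X$ satisfies $H^{0}(f^{*}E)=0$ for all prime to $p$ covers $f$.
\end{theorem}

\begin{proof}
By (\ref{degV}) and the hypothesis,
$$r\deg V-qd\geq r(q-1)(g-1)-r(r-1)(g-1)=r(q-r)(g-1).$$
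By \ref{hir} there is a subsheaf $E\subset V$ of rank $r$ and degree $d$. By \ref{nosec} it has no sections on prime to $p$ covers. So for each such $f$ the open condition $H^{0}(f^{*}E)=0$ is nonempty. There are only countably many covers.
\end{proof}

\begin{corollary}\label{primes}
Let $E$ be very general of rank $r\geq 2$ and degree one, and let $f$ be any cover with $H^{0}(f^{*}E)\neq 0$. Then every prime $p\leq r(r-1)(g-1)$ divides $|G_{f}|$.
\end{corollary}

\begin{proof}
If $p\geq r$, then $q=p$. If $p<r$, then $q/p\leq r-1$, and so $q\leq(r-1)^{2}$. In both cases $q\leq r(r-1)(g-1)$, and \ref{main} applies with $d=1$.
\end{proof}

In particular, given $X$ and any finite set of primes, there are stable ample bundles on $X$ which have no sections on covers whose monodromy involves only those primes.

\section{\textbf{Theta functions and bundles with a positive filtration}}

We now produce sections on covers. Fix a prime $\ell$. We say that a bundle on a curve is \emph{$\ell$-generated} if its pull-back to some $\ell$-cover is globally generated. By 1.1 this property can be checked on an $\ell$-cover, and it passes to finite direct sums and to quotients.

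\begin{lemma}\label{theta}
Let $C$ be a smooth projective complex curve of genus $g\geq 2$, let $U$ be an extension of $\OO_{C}^{\oplus m'}$ by $\OO_{C}^{\oplus m}$, and let $L$ be a line bundle of positive degree. Then $U\otimes L$ is $\ell$-generated.
\end{lemma}

\begin{proof}
Choose a cyclic cover $\rho:C'\rightarrow C$ whose degree $N\geq g$ is a power of $\ell$. Let $D_{1},D_{2}$ be effective divisors of degree $N\deg L-g$ on $C'$ with disjoint supports. Then $\rho^{*}L$ is a quotient of $\rho^{*}L(-D_{1})\oplus\rho^{*}L(-D_{2})$. So it is enough to prove that $\rho^{*}U\otimes L'$ is $\ell$-generated for every line bundle $L'$ of degree $g$ on $C'$.

Let $J$ be the Jacobian of $C'$, let $i:C'\rightarrow J$ be an Abel--Jacobi map, and let ${\rm Nm}:J\rightarrow J(C)$ be the norm. Let $\Theta'$ and $\Theta$ be theta divisors on $J$ and $J(C)$. On $C'$ the divisors $\Theta'$ and ${\rm Nm}^{*}\Theta$ have degrees $g'=N(g-1)+1$ and $Ng$. Since $g'$ is prime to $N$, the greatest common divisor of these degrees divides $g$. Hence for a sufficiently large power $n$ of $\ell$ there are integers $\alpha\geq 2$ and $\beta\geq 0$ with
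$$gn^{2}=\alpha g'+\beta Ng.$$
Put $B=\OO_{J}(\alpha\Theta'+\beta\,{\rm Nm}^{*}\Theta)$. The map $i^{*}:\Pic^{0}(J)\rightarrow\Pic^{0}(C')$ is an isomorphism, so
$$(L')^{\otimes n^{2}}\cong i^{*}(B\otimes P)$$
for some $P\in\Pic^{0}(J)$. Multiplication $n_{J}$ acts by $n^{2}$ on the N\'eron--Severi group, and $\Pic^{0}(J)$ is divisible. Therefore
$$n_{J}^{*}(B\otimes P)\cong(B\otimes Q)^{\otimes n^{2}}$$
for some $Q\in\Pic^{0}(J)$.

Let $h:C''\rightarrow C'$ be the $\ell$-cover induced by $n_{J}$, and let $j:C''\rightarrow J$ be the map with $n_{J}\circ j=i\circ h$. By the last two formulas, $h^{*}L'$ and $j^{*}(B\otimes Q)$ differ by a line bundle of order dividing $n^{2}$. Replacing $C''$ by a cyclic $\ell$-cover, we may assume that they are isomorphic.

Since $H^{1}(J,\OO_{J})\cong H^{1}(C',\OO_{C'})$, we have $\rho^{*}U\cong i^{*}\UU$ for an extension $\UU$ of trivial bundles on $J$. Thus
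$$h^{*}(\rho^{*}U\otimes L')\cong j^{*}(n_{J}^{*}\UU\otimes B\otimes Q).$$
The bundle $n_{J}^{*}\UU\otimes B(-\Theta')\otimes Q$ is an extension of direct sums of an ample line bundle, because $\alpha\geq 2$. So all its twists by $\Pic^{0}(J)$ have vanishing higher cohomology. By \ref{par}, $n_{J}^{*}\UU\otimes B\otimes Q$ is globally generated, and so is its pull-back by $j$.
\end{proof}

By a \emph{positive filtration} of a bundle we mean a filtration by subbundles whose successive quotients are line bundles of positive degree.

\begin{proposition}\label{flag}
A bundle with a positive filtration, on a curve of genus at least two, is $\ell$-generated.
\end{proposition}

\begin{proof}
We use induction on the rank of the bundle $E$. Rank one is the case $U=\OO$ of \ref{theta}. In general, pass to an $\ell$-cover on which all the quotients have degree at least two, and let $L$ be a line bundle of degree one there. Then there is an exact sequence
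$$0\longrightarrow E'\longrightarrow E\otimes L^{-1}\longrightarrow E''\longrightarrow 0$$
in which $E'$ and $E''$ have smaller rank and have positive filtrations. On a further $\ell$-cover we obtain surjections $\OO^{\oplus m}\rightarrow E'$ and $\OO^{\oplus m'}\rightarrow E''$.

Pull the extension back to $\OO^{\oplus m'}$. Its class lies in $H^{1}(E')^{\oplus m'}$, and it lifts to $H^{1}(\OO^{\oplus m})^{\oplus m'}$ because $H^{1}$ is right exact on a curve. So $E\otimes L^{-1}$ is a quotient of an extension $U$ of $\OO^{\oplus m'}$ by $\OO^{\oplus m}$. Then $E$ is a quotient of $U\otimes L$, and \ref{theta} applies.
\end{proof}

\begin{lemma}\label{slope}
If $E$ has rank $r$ and $\mu_{\min}(E)>\frac{r-1}{r}(g-1)$, then $E$ acquires a positive filtration on an $\ell$-cover of $X$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. The hypothesis is preserved by covers, and on an $\ell$-cover of large degree we have $\deg E-r\geq(r-1)(g-1)$, where $g$ is now the genus of the cover. By \ref{hir}, $E$ then has a line subbundle $L$ of positive degree. Since $\mu_{\min}(E/L)\geq\mu_{\min}(E)$, we can apply induction to $E/L$.
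\end{proof}

We can now show that \ref{main} is optimal when the rank is a power of $p$.

\begin{theorem}\label{sharp}
Let $r\geq 2$ be a power of the prime $p$. The following are equivalent:
\newline
(a) $d>(r-1)(g-1)$.
\newline
(b) Every semistable bundle of rank $r$ and degree $d$ on $X$ becomes globally generated on a prime to $p$ cover.
\newline
(c) Every such bundle acquires a nonzero section on a prime to $p$ cover.
\end{theorem}

\begin{proof}
To see that (a) implies (b), apply \ref{slope} and \ref{flag} with any prime $\ell\neq p$. Clearly (b) implies (c). Finally (c) implies (a) by \ref{main}, where now $q=r$.
\end{proof}

\section{\textbf{Rank two bundles and covers of even order}}

By \ref{main}, a very general bundle of rank two and degree at most $g-1$ has no sections on covers with $|G_{f}|$ odd. In this section we go below that bound with $2$-covers. Recall that the \emph{Segre invariant} of a rank two bundle is
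$$s(E)=\deg E-2\max\{\deg L~|~L\subset E\text{ a line subbundle}\}.$$

Let $C$ be a curve of genus $g\geq 2$, and fix $y\in C$. Define
$$Y=\{(x,\kappa)\in C\times\Pic^{g}(C)~|~\kappa^{\otimes 2}\cong\omega_{C}(x+y)\},$$
and let $f:Y\rightarrow C$ be the projection. Up to translations, $f$ is the pull-back of multiplication by two on the Jacobian. So it is a connected Galois cover, of degree $D:=2^{2g}$.

We will find a line subbundle of $f^{*}E$ by studying traceless endomorphisms of $E$ with values in $\kappa$. For theta characteristics in place of $\kappa$, these are the spaces behind Beauville's description of nonabelian theta functions of level two \cite{Beauville}.

\begin{proposition}\label{segre}
Every rank two bundle $E$ of even degree on $C$ satisfies
$$s(f^{*}E)\leq\tfrac{3}{4}\,gD.$$
\end{proposition}

\begin{proof}
After a twist we may assume that $\deg E=0$. By the properness of Quot schemes, the inequality is a closed condition on $E$. So it is enough to prove it for $E$ in a nonempty open substack.

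Let $F$ be the bundle of traceless endomorphisms of $E$, of rank three and degree zero. The theta constants of $C$ do not all vanish, so there is a theta characteristic $\vartheta$ with $H^{0}(\vartheta)=0$. We assume that $H^{0}(F\otimes\vartheta)=0$. This is an open condition, and it holds for the trivial bundle. The pair $(y,\vartheta(y))$ is a point of $Y$. By semicontinuity a general point $(x,\kappa)\in Y$ therefore satisfies
\begin{equation}\label{gen}
H^{0}(F\otimes\kappa(-x))=H^{0}(F\otimes\kappa(-y))=0.
\end{equation}
Both bundles have Euler characteristic zero. So at such a point, evaluation at $x$ and evaluation at $y$ map $H^{0}(F\otimes\kappa)$ isomorphically onto the corresponding fibers.

Fix a nonzero nilpotent element $\nu\in F_{y}$. Let $F'\subset F$ be the subsheaf of sections whose value at $y$ is a multiple of $\nu$; it has rank three and degree $-2$. For general $(x,\kappa)$ we have $H^{1}(F'\otimes\kappa)=0$, and $H^{0}(F'\otimes\kappa)$ is spanned by one section $\varphi$, with $\varphi(x)\neq 0$.

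The key observation is that \emph{$\varphi(x)$ is nilpotent}. Indeed, we may assume $x\neq y$. The section $\det\varphi$ of $\kappa^{\otimes 2}\cong\omega_{C}(x+y)$ vanishes at $y$, because $\varphi(y)$ is nilpotent. It is thus a differential with at most a simple pole at $x$ and no other pole. By the residue theorem it has no pole at $x$ either. This says that $\det\varphi(x)=0$, and $\varphi(x)$ is traceless.

Now let $(x,\kappa)$ vary. Let $p_{1},p_{2}$ be the projections of $Y\times C$, let $\Gamma\cong Y$ be the graph of $f$, and let $\KK$ be the pull-back to $Y\times C$ of a Poincar\'e bundle on $\Pic^{g}(C)\times C$. The sheaf
$$\mathcal{M}:={p_{1}}_{*}(p_{2}^{*}F'\otimes\KK)$$
is torsion-free of rank one, hence a line bundle, and the corresponding $R^{1}{p_{1}}_{*}$ is a torsion sheaf. Restriction to $\Gamma$ gives a map
$$N:=\mathcal{M}\otimes\KK_{|\Gamma}^{-1}\longrightarrow f^{*}F.$$
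By the above it is nonzero and takes nilpotent values. Let $L\subset f^{*}E$ be the line subbundle which is generically the kernel of these endomorphisms. It is also generically their image, so we get a nonzero map $N\otimes(f^{*}E/L)\rightarrow L$. Hence
\begin{equation}\label{sN}
s(f^{*}E)\leq\deg f^{*}E-2\deg L\leq-\deg N.
\end{equation}

It remains to estimate $\deg N$. Let $\Phi$ and $H$ be the classes of the fibers of $p_{1}$ and $p_{2}$. By the see-saw principle, $\KK^{\otimes 2}$ differs from $p_{2}^{*}\omega_{C}(y)\otimes\OO(\Gamma)$ by a pull-back from $Y$. So numerically
$$c_{1}(\KK)=\xi+t\Phi,\qquad \xi:=\tfrac{1}{2}\bigl(\Gamma+(2g-1)H\bigr),$$
for some rational number $t$. From $H^{2}=0$, $H\cdot\Gamma=D$ and $\Gamma^{2}=-(2g-2)D$ we obtain
$$\xi\cdot H=\xi\cdot\Gamma=\frac{D}{2},\qquad \xi^{2}=\frac{gD}{2}.$$
In particular $\deg\KK_{|\Gamma}=D/2+t$.

The product of ${\rm ch}(p_{2}^{*}F')$ with the relative Todd class of $p_{1}$ is
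$$(3-2H)(1-(g-1)H)=3-(3g-1)H.$$
The complex $\mathbf{R}{p_{1}}_{*}(p_{2}^{*}F'\otimes\KK)$ has rank one, so by Grothendieck--Riemann--Roch its degree is
$$\frac{3}{2}\,\xi^{2}-(3g-1)\,\xi\cdot H+t=-\frac{3gD}{4}+\frac{D}{2}+t.$$
The degree of $\mathcal{M}$ exceeds this number by the length of $R^{1}{p_{1}}_{*}$. Therefore $\deg N\geq-3gD/4$, and (\ref{sN}) finishes the proof.
\end{proof}

\begin{theorem}\label{ranktwo}
Every ample bundle $E$ of rank two and degree $d>\frac{3}{4}(g-1)$ on $X$ becomes globally generated on a $2$-cover.
\end{theorem}

\begin{proof}
Let $C\rightarrow X$ be a cyclic cover of degree $n=2^{m}\geq 2$. Its genus is $g_{C}=n(g-1)+1$, and for large $m$ we have $nd>\frac{3}{4}g_{C}$. The pull-back of $E$ to $C$ has even degree, so \ref{segre} applies to it. On the resulting $2$-cover $Y$ of $C$, of degree $D$, we get a line subbundle $L$ of the pull-back of $E$ with
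$$2\deg L\geq D\left(nd-\tfrac{3}{4}g_{C}\right)>0.$$
The quotient by $L$ has positive degree because $E$ is ample. This is a positive filtration, and we conclude by \ref{flag} with $\ell=2$.
\end{proof}

\begin{corollary}
Let $r\geq 2$. Every ample bundle of rank $r$ on $X$ becomes globally generated on a cover whose monodromy group has prime power order if and only if $g=r=2$. In that case $2$-covers always suffice, while a very general bundle of degree one has no sections on any cover with $|G_{f}|$ odd.
\end{corollary}

\begin{proof}
If $g=r=2$, an ample bundle has degree at least $1>3/4$, so \ref{ranktwo} applies. The last assertion is \ref{primes}. In all other cases $r(r-1)(g-1)\geq 4$. By \ref{primes}, a very general bundle of degree one can then have a section on $f$ only if $6$ divides $|G_{f}|$.
\end{proof}

The same contrast can be expressed in terms of Segre invariants alone.

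\begin{corollary}
Let $E$ be a very general bundle of rank two and degree $g-1$ on $X$. Then
$$\frac{s(f^{*}E)}{\deg f}=g-1$$
for every cover $f$ with $|G_{f}|$ odd. The infimum of this ratio over all $2$-covers is at most $\frac{3}{4}(g-1)$.
\end{corollary}

\begin{proof}
Suppose that $|G_{f}|$ is odd. By \ref{hir}, $f^{*}E$ has a line subbundle of degree at least zero. A line subbundle of positive degree would acquire a section on a further $3$-cover, by \ref{theta}, and this contradicts \ref{main} for $p=2$. So the maximal degree is zero, which is the first assertion. For the covers in the proof of \ref{ranktwo} the ratio is at most $3g_{C}/4n$ by \ref{segre}, and this tends to $\frac{3}{4}(g-1)$.
\end{proof}

\begin{remark}
The constant $3/4$ in \ref{ranktwo} cannot be replaced, for all $g$, by anything smaller than $2/3$. Indeed a $2$-cover is prime to $3$, and \ref{main} with $p=3$ applies to all degrees $d\leq\frac{2}{3}(g-1)$. We do not know the best constant.
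\end{remark}

\end{document}
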